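\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\jb}{{\bar\jmath}}
\begin{document}

\title{Communicating Correlated Sources over MAC and Interference Channels: Full Cooperation without a Common Part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lossless communication of correlated sources $S_1,S_2$ that have components differing with a small probability $\xi$. Padakandla's single-letter conditions let the encoders treat these components as a common part, at a rate loss of order at least $\xi^{1/3}$. We replace his code of fixed block-length by random statistics of the entire source block and derive new single-letter conditions. For many multiple access channels (MACs) the loss then vanishes exactly: all sources with $\Pr(S_1\ne S_2)$ below a positive threshold are transmissible up to the full cooperation bound $H(S_1,S_2)<\max I(X_1,X_2;Y)$. We characterize the MACs with this property. They include every deterministic MAC whose output depends on both inputs. For almost every MAC we also determine the order of the unavoidable loss, with matching converses. It is $0$, $e^{-\Theta(1/\xi)}$, $\Theta(\xi)$ or $\Theta(\xi\log(1/\xi))$, according to the support of the capacity-achieving input. The exact result extends to a class of channels with strong interference.
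\end{abstract}

\section{Introduction}

Two encoders that observe the same source can act as one. Over a MAC they can convey any entropy below
\[
C=\max_{p(x_1,x_2)}I(X_1,X_2;Y).
\]
If their observations differ with any positive probability, the G\'acs--K\"orner--Witsenhausen (GKW) common part may disappear. The single-letter (S-L) conditions of Cover, El Gamal and Salehi (CES) \cite{CES} can then fall far below $C$, and Dueck \cite{Dueck} showed that they are not necessary.

Padakandla \cite{Pad1} turned Dueck's example into coding theorems for the MAC and the interference channel (IC). His encoders apply one inner code, of fixed block-length (B-L) $l$, to components $K_1,K_2$ with $\Pr(K_1\neq K_2)=\xi$. A short code is inefficient, while a long code makes the encoders disagree. The resulting loss is of order at least $\xi^{1/3}$. We ask how much loss is really necessary.

In our scheme, each channel input is driven by a random statistic of the whole source block. The statistic changes little when a few source letters change, so the inner B-L can grow without bound. Theorem~\ref{thm:general} gives S-L conditions for this scheme, for arbitrary sources. Theorems~\ref{thm:gauss} and~\ref{thm:sparse} specialize them to the setting of \cite{Pad1}. For small $\xi$, and with the pmfs of $K_1$ and $Y$ bounded below, they contain the MAC theorems of \cite{Pad1} (Remark~\ref{rem:contain}).

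For nearly identical sources we prove matching converses. Theorem~\ref{thm:exact} identifies all MACs on which there is no loss. On these MACs the problem is solved, up to the boundary $H(S_1,S_2)=C$, for an open set of sources with no common part. Theorem~\ref{thm:class} gives the order of the loss for almost every MAC. Regard the support of the capacity-achieving input as a bipartite graph. The first applicable row of the following table gives the answer.

\begin{center}
\begin{tabular}{|l|c|}
\hline
Support of the capacity-achieving input & Loss\\ \hline
One input is a function of the other & $\Theta(\xi\log(1/\xi))$\\
Disconnected & $\Theta(\xi)$\\
Connected, but not complete bipartite & $e^{-\Theta(1/\xi)}$\\
Complete bipartite & $0$\\ \hline
\end{tabular}
\end{center}

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:example} explains through an example why a fixed B-L does not suffice. Sections~\ref{sec:general} and~\ref{sec:near} contain the coding theorems. Section~\ref{sec:opt} proves optimality for the MAC and treats the IC.

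We close with the related work. Liu and Chen \cite{LC} gave conditions of CES type for the IC. The sequel \cite{Pad2} merges the scheme of \cite{Pad1} with the CES technique and retains the inner code of fixed B-L. Near common parts in source coding are studied in \cite{WKA,SP}. Several ideas used below come from elsewhere. Sparse generator codes were used to preserve correlation between encoders in \cite{GZZ}. Montanari and Mossel \cite{MoMo} showed that nonlinear checks can make sparse source codes optimal. Periodic functions of random projections appear in \cite{Bouf}. Our output entropy estimate is a form of channel resolvability \cite{HV}. Its second moment proof, and the role of even functions in it, parallel the analysis of phase retrieval by Mondelli and Montanari \cite{MM}. Our converses use maximal correlation \cite{Wit}, applied to this problem in \cite{KU}, and reverse hypercontractivity \cite{MOS}, applied to non-interactive simulation in \cite{KA}.

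\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Source and channel alphabets are finite, logarithms are natural, and $h_b$ is the binary entropy. We write $[k]=\{1,\dots,k\}$, $\{j,\jb\}=\{1,2\}$ and $x^+=\max\{x,0\}$. A symbol without a user index denotes a pair, as in $S=(S_1,S_2)$. The source pmf is $P$, with marginals $P_1,P_2$. For a MAC $W$ we put $W_x=W(\cdot|x)$, and $I_p$ denotes information computed with $X\sim p$.

A \emph{near GKW part} is a pair $K_j=f_j(S_j)\in[k]$, and $\xi=\Pr(K_1\ne K_2)$. A \emph{test channel} is a pmf $p_Up_{X_1|U}p_{X_2|U}$ with $U$ finite. Its \emph{input pmf} is the marginal of $X$. The support of an input pmf is the edge set of a bipartite graph, whose vertices are the letters of positive probability. The support is \emph{connected} if this graph is connected, and \emph{rectangular} if it is complete bipartite.

\subsection{Problem Statement}

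Sources and channels are memoryless. Encoder $j$ maps $S_j^n$ to $X_j^n$. In the MAC problem the receiver estimates $S^n$ from $Y^n$. In the IC problem receiver $j$ estimates $S_j^n$ from $Y_j^n$. The source is \emph{transmissible} if the least error probability tends to zero as $n\to\infty$. An input pmf is \emph{optimal} if $I_p(X;Y)=C$.

\subsection{Known sufficient conditions}

We use the CES theorem in its time-sharing form \cite{CES}, \cite[Thm.~14.1]{EK}. The source is transmissible over the MAC if
\begin{equation}\label{eq:ces}
H(S_j|S_\jb)<I(X_j;Y|X_\jb,S_\jb,\Omega),\ j\in[2],\qquad H(S)<I(X;Y|\Omega)
\end{equation}
for some finite $\Omega$ independent of $S$ and some encoders $p(x_j|s_j,\omega)$.

The strongest MAC theorem of \cite{Pad1} is in its Section V-C. Up to exchanging the users, its hypotheses imply that, for some test channel, $l\in\mathbb N$, $\delta>0$ and $\phi$,
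\begin{equation}\label{eq:pad}
\begin{aligned}
H(S_j|S_\jb,K_1)+h_b(\phi)&<I(X_j;Y|X_\jb,U),\quad j\in[2],\\
H(S|K_1)+h_b(\phi)&<I(X;Y|U),\\
H(S)+\delta H(K_1)+h_b(\phi)&<I(X;Y),\\
1-(1-\xi)^l+2ke^{-2\delta^2l}&\le\phi<1/2.
\end{aligned}
\end{equation}
This follows by data processing, because $\phi<1/2$ forces the inner code rate below $I(U;Y)$. The last line gives $\delta>(2l)^{-1/2}$ and $\phi\ge l\xi/2$. Hence the loss in the third line is $\Omega(\xi^{1/3})$ when $H(K_1)$ is bounded below.

\subsection{Tools}

All our achievability proofs verify the hypothesis of the first lemma.

\begin{lemma}\label{lem:block}
Let $\eta>0$. Suppose that for infinitely many $n$ there are a random variable $\Omega$ independent of $S^n$ and encoders $p(x_j^n|s_j^n,\omega)$ with
\begin{align*}
I(X_j^n;Y^n|X_\jb^n,S_\jb^n,\Omega)&\ge n\big(H(S_j|S_\jb)+\eta\big),\quad j\in[2],\\
I(X^n;Y^n|\Omega)&\ge n\big(H(S)+\eta\big).
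\end{align*}
Then $S$ is transmissible over the MAC. If the same encoders satisfy these inequalities for $Y=Y_1$ and $Y=Y_2$, then $S$ is transmissible over the IC.
\end{lemma}
\begin{IEEEproof}
By Carath\'eodory's theorem $\Omega$ may be taken finite. For a large $n$, \eqref{eq:ces} holds for the source $S^{n+1}$ and the channel $W^n$. Thus $N$ source letters need $n\lceil N/(n+1)\rceil$ channel uses, which is at most $N$ for large $N$. The random code in the proof of \eqref{eq:ces} does not depend on the channel. So one code lets both receivers of an IC decode both sources.
\end{IEEEproof}

Let $\mathcal N$ be the closure of the set of laws of $(e_1(S_1^n),e_2(S_2^n))$, over all $n$ and all maps $e_j:\mathcal S_j^n\to\mathcal X_j$.

\begin{lemma}\label{lem:fano}
If $S$ is transmissible over the MAC, some probability measure $\mu$ on $\mathcal N$ satisfies
\[
H(S)\le\int I_p(X;Y)\,d\mu(p),\qquad H(S_j|S_\jb)\le\int I_p(X_j;Y|X_\jb)\,d\mu(p),\quad j\in[2].
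\]
In particular $H(S)\le C$.
\end{lemma}
\begin{IEEEproof}
Fano's inequality gives $nH(S)\le\sum_iI(X_i;Y_i)+o(n)$ and $nH(S_j|S_\jb)\le\sum_iI(X_{ji};Y_i|X_{\jb i})+o(n)$. Take a weak limit point of the empirical distributions of the laws of $X_1,\dots,X_n$.
\end{IEEEproof}

\begin{lemma}\label{lem:corr}
Suppose $P\ge\alpha P_1\times P_2$ entrywise, with $0<\alpha<1$. Let $p\in\mathcal N$, and let $A\subseteq\mathcal X_1$ and $B\subseteq\mathcal X_2$ have probabilities $u$ and $v$ under $p$. Then
\begin{align}
p\big(1_A(X_1)\ne1_B(X_2)\big)&\ge2\alpha\sqrt{u(1-u)v(1-v)},\label{eq:wit}\\
p(A\times B)&\ge(uv)^{2/\alpha}.\label{eq:rev}
\end{align}
\end{lemma}
\begin{IEEEproof}
It suffices to treat $X_j=e_j(S_j^n)$. Write $P=\alpha P_1\times P_2+(1-\alpha)\tilde P$, so that $\tilde P$ has the same marginals as $P$. We can draw $(S_1,\tilde S)\sim\tilde P$ and obtain $S_2$ by resampling $\tilde S$ with probability $\alpha$. Let $N$ be the $n$-fold tensor power of $(1-\alpha)\mathrm{Id}+\alpha\E$ on $L^2(P_2)$. With $g=\Pr(X_1\in A|\tilde S^n)$ and $f=1_B\circ e_2$, we have $p(A\times B)=\E[g\,Nf]$.

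The operator $N$ contracts functions of mean zero by the factor $1-\alpha$. So the correlation coefficient of the two indicators is at most $1-\alpha$. Bounding the left side of \eqref{eq:wit} below by the variance of their difference proves \eqref{eq:wit}.

Mossel, Oleszkiewicz and Sen \cite{MOS} prove that $\|Nf\|_s\ge\|f\|_r$ for positive $f$, whenever $s<r<1$ and $(1-r)/(1-s)\ge1-\alpha$. This applies to $r=\alpha/2$ and $s=r/(r-1)$. By the reverse H\"older inequality and a limiting argument, $\E[g\,Nf]\ge\|g\|_r\|f\|_r$. Since $0\le f,g\le1$, this is at least $(uv)^{1/r}$.
\end{IEEEproof}

\section{The limits of fixed B-L coding over Dueck's channel}\label{sec:example}

\begin{example}\label{ex:dueck}
Let $\mathcal X_1=\mathcal X_2=\{0,\dots,31\}$. Put $V=X_1$ if $X_1=X_2$, and $V=0$ otherwise. This is the shared channel in the examples of \cite{Dueck,Pad1}. The output $Y$ is $V$ erased with probability $1/2$, so $C=\frac12\log32$. The sources take values in $[8]$.
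\end{example}

\begin{prop}\label{prop:fixed}
In Example~\ref{ex:dueck}, for every $n$ there is $C_n<C$ such that $I(X^n;Y^n)\le nC_n$ whenever $H(S)\le C$ and $X_1^n-S_1^n-S_2^n-X_2^n$ is a Markov chain.
\end{prop}
\begin{IEEEproof}
For independent inputs, Cauchy--Schwarz gives $\sum_{v\ne0}\sqrt{\Pr(V=v)}\le1$. Hence $H(V)\le2\log\sum_v\sqrt{\Pr(V=v)}\le\log4$. Suppose $I(X^n;Y^n)=nC$. Then $Y^n$ has the unique optimal output law, and so $V^n$ is uniform. The inputs are independent given $S^n$, which yields
\[
n\log32\le H(S^n)+\sum_iH(V_i|S^n)\le n\big(\tfrac12\log32+\log4\big).
\]
This is false. Compactness of the set of sources and encoders completes the proof.
\end{IEEEproof}

Thus applying \eqref{eq:ces} to an inner code of bounded B-L always leaves a gap. In contrast, Theorem~\ref{thm:exact} gives one $\xi_0>0$ such that every source of Example~\ref{ex:dueck} with $\Pr(S_1\ne S_2)\le\xi_0$ and $H(S)<C$ is transmissible.

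The reason is that an optimal input can put positive mass on every unequal pair, since all such pairs produce $V=0$. Disagreements need not cost anything. They must only occur with the right frequencies and leave no detectable pattern in $Y^n$. A short inner code groups them into sub-blocks, whereas our code spreads them over the whole block.

\section{Coding over an arbitrary MAC, Step 1: Random sketches}\label{sec:general}

Let $\mathcal C$ be the set of pmfs $Q$ of $(S,S')$ with both marginals equal to $P$. Here $S'=(S_1',S_2')$ is a second copy of the source pair.

\begin{definition}
A \emph{sketch} consists, for each $n$, of a random pair of maps $t_j:[k]^n\to\mathcal T_j$, where $\mathcal T_j$ is a fixed finite set or $\mathbb R$. Write $t(s^n)=(t_1(k_1^n),t_2(k_2^n))$, where $k_{ji}=f_j(s_{ji})$. We require a weakly continuous family of laws $\Pi_Q$, defined for $Q$ in a neighbourhood of $\mathcal C$, such that
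\begin{enumerate}
\item $(t(s^n),t(s'^n))\sim\Pi_Q$ whenever $(s^n,s'^n)$ has joint type $Q$ in that neighbourhood;
\item for every $Q\in\mathcal C$, both marginals of $\Pi_Q$ equal the same law $\pi$.
\end{enumerate}
\end{definition}

Choose kernels $p_j(x_j|s_j,t_j)$ that are continuous in $t_j$. Let $S\sim P$ and $T\sim\pi$ be independent, and generate $X$ and $Y$ through $p_1p_2W$. Let $\Gamma(y|s,t)$ be the conditional pmf of $Y$, and let $q$ be its marginal. We assume $q>0$, since the receiver can merge outputs of probability zero with another output. For $(T,T')\sim\Pi_Q$ define
\begin{align*}
F_Q(s,s')&=\E\sum_y\frac{\Gamma(y|s,T)\Gamma(y|s',T')}{q(y)},\qquad
Z_Q(s,s')=\E\sum_y\sqrt{\Gamma(y|s,T)\Gamma(y|s',T')},\\
\psi(Q)&=\min\big\{\E_Q\log F_Q(S,S'),\ I(S,T;Y)+\E_Q\log Z_Q(S,S')\big\}-D(Q\|P\times P).
\end{align*}
Put $\Psi=\sup_{Q\in\mathcal C}\psi(Q)^+$. On $\mathcal C$ the divergence equals $I_Q(S;S')$.

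\begin{thm}\label{thm:general}
The source is transmissible over the MAC if, for some near GKW part, sketch and kernels,
\[
H(S_j|S_\jb)<I(X_j;Y|X_\jb,S_\jb,K_j,T),\ j\in[2],\qquad H(S)+\Psi<I(X;Y).
\]
\end{thm}

\begin{remark}
For constant $K$ and $T$, the variational formula for divergence gives $\psi(Q)\le\log\E_{P\times P}F_Q=0$. The proof bounds the three informations in Lemma~\ref{lem:block} separately, so time sharing is allowed. Hence \eqref{eq:ces} is a special case.
\end{remark}

\begin{IEEEproof}
\emph{Coding scheme:} Let $\Omega$ consist of $n$ independent copies $t^{(1)},\dots,t^{(n)}$ of the sketch. Encoder $j$ computes $T_{ji}=t_j^{(i)}(K_j^n)$ and draws $X_{ji}\sim p_j(\cdot|S_{ji},T_{ji})$ independently over $i$.

Call $s^n$ typical if its type is within $n^{-1/3}$ of $P$. Given $S^n=s^n$, the pairs $T_i$ are independent and identically distributed. Taking $s'^n=s^n$ in the definition shows that their law tends to $\pi$, uniformly over typical $s^n$. Thus, for each bounded continuous $\varphi$,
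\begin{equation}\label{eq:avg}
\frac1n\sum_i\E[\varphi(s_i,T_i)\mid S^n=s^n]\longrightarrow\E\varphi(S,T)
\end{equation}
uniformly over typical $s^n$. Also, $S^n$ is typical with probability tending to one.

\emph{Individual bounds:} Conditioning further on $K_j^n$ cannot increase the output entropy, and it does not change the output entropy given $X^n$. Therefore
\[
I(X_j^n;Y^n|X_\jb^n,S_\jb^n,\Omega)\ge I(X_j^n;Y^n|X_\jb^n,S_\jb^n,K_j^n,\Omega).
\]
Given $(S_\jb^n,K_j^n,\Omega)$, the sequence $T^n$ is fixed and the pairs $(X_i,Y_i)$ are independent. By \eqref{eq:avg}, the right side equals $nI(X_j;Y|X_\jb,S_\jb,K_j,T)+o(n)$.

\emph{Sum bound:} We have
\[
I(X^n;Y^n|\Omega)=\sum_i\E D(W_{X_i}\|q)-\E D(P_{Y^n|\Omega}\|q^n).
\]
The first term is $nI(X;Y)+o(n)$ by \eqref{eq:avg}. It remains to bound the second by $n\Psi+o(n)$.

Fix $\epsilon>0$, and put
\[
r(y^n|s^n)=\prod_i\frac{\Gamma(y_i|s_i,t^{(i)}(s^n))}{q(y_i)},\qquad \gamma=n\big(I(S,T;Y)+\epsilon\big).
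\]
Let $\mathcal A$ be the set of $(s^n,y^n)$ with $s^n$ typical and $r(y^n|s^n)\le e^\gamma$. Given $S^n$, the variable $\log r(Y^n|S^n)$ is a sum of independent terms with bounded second moments. So \eqref{eq:avg} and Chebyshev's inequality give $\Pr(\mathcal A^c)\to0$. Define
\[
M=\sum_{y^n}q^n(y^n)\Big(\sum_{s^n}P^n(s^n)\,r(y^n|s^n)1_{\mathcal A}(s^n,y^n)\Big)^2,\qquad w=\Pr(\mathcal A|\Omega).
\]
Split the law of $Y^n$ according to $\mathcal A$ and $\mathcal A^c$. Convexity and the bound $D(\nu\|q^n)\le\log\sum\nu^2/q^n$ give
\[
D(P_{Y^n|\Omega}\|q^n)\le w\log\frac{M}{w^2}+(1-w)\,n\log\frac1{\min q}.
\]
The first term is at most $\log(1+M)+1$. Hence the expected divergence is at most $\log(1+\E M)+o(n)$.

Expand the square in $M$, and consider typical $s^n,s'^n$ of joint type $Q$. Dropping the indicators bounds the expected sum over $y^n$ by $\prod_iF_Q(s_i,s_i')$. Alternatively, the two likelihood ratios satisfy $rr'\le e^\gamma\sqrt{rr'}$ when both indicators equal one. This gives the bound $e^\gamma\prod_iZ_Q(s_i,s_i')$. The type class has probability at most $e^{-nD(Q\|P\times P)}$ under $P^n\times P^n$. Consequently
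\[
\E M\le(n+1)^{|\mathcal S_1\times\mathcal S_2|^2}\max_Q e^{n(\psi(Q)+\epsilon)},
\]
where the maximum is over joint types of typical pairs.

The functions $F_Q$ and $Z_Q$ are bounded and continuous in $Q$, so $\psi$ is upper semicontinuous. Every limit point of these types lies in $\mathcal C$. Thus $\log(1+\E M)\le n(\Psi+\epsilon)+o(n)$. Let $\epsilon\to0$ and apply Lemma~\ref{lem:block}.
\end{IEEEproof}

\section{Coding over an arbitrary MAC, Step 2: Near GKW parts}\label{sec:near}

From now on $k\ge2$ and the kernels depend only on $t_j$. Then $F_Q$ and $Z_Q$ are numbers. Suppose that
\begin{equation}\label{eq:goal}
\Psi\le[I(T;Y)-H(K_1)+\sigma']^++\eta.
\end{equation}
Since $I(X;Y)=I(T;Y)+I(X;Y|T)$, the conditions of Theorem~\ref{thm:general} then follow from
\begin{equation}\label{eq:reduced}
\begin{gathered}
H(S_j|S_\jb)<I(X_j;Y|X_\jb,T),\quad j\in[2],\\
H(S|K_1)+\sigma'+\eta<I(X;Y|T),\qquad H(S)+\eta<I(X;Y).
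\end{gathered}
\end{equation}
For $Q\in\mathcal C$, let $d=d(Q)$ be the least error probability in guessing $K_1$ from $K_1'$. Fano's inequality gives
\begin{equation}\label{eq:d}
I_Q(S;S')\ge I_Q(K_1;K_1')\ge H(K_1)-d\log(ek/d).
\end{equation}

\subsection{Connected supports: Gaussian sketches}

\begin{thm}\label{thm:gauss}
Fix a MAC, $k$, $\sigma>0$, and a test channel whose input pmf $p$ has connected support. There are $\xi_0,c>0$ such that a source with $\xi\le\xi_0$ is transmissible if
\begin{align}
H(S_j|S_\jb)+\sigma&\le I(X_j;Y|X_\jb,U),\quad j\in[2],\label{eq:g1}\\
H(S|K_1)+\sigma&\le I(X;Y|U),\label{eq:g2}\\
H(S)+e^{-c/\xi}&<I_p(X;Y).\label{eq:g3}
\end{align}
If the support is rectangular, or if $\xi=0$, the term $e^{-c/\xi}$ is omitted.
\end{thm}

\begin{remark}
The threshold $\xi_0$ does not depend on the margin in \eqref{eq:g3}. Suppose $p$ is optimal with rectangular support, and \eqref{eq:g1}--\eqref{eq:g2} hold at a source with a true GKW part. Then, throughout a neighbourhood of that source, $H(S)<C$ is sufficient and $H(S)\le C$ is necessary.
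\end{remark}

\emph{Outline of the coding scheme:} Both encoders project their blocks on the same Gaussian vector. They feed the results to rapidly oscillating even functions. The oscillation decorrelates the inputs produced by distant source blocks. Evenness removes the first-order term of $F_Q-1$. A fixed point argument makes the input frequencies exact. The functions are supplied by the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:path}
Let a test channel have input pmf $p$ with connected support $G$, and let $0<\epsilon<1$. There are $r,\delta>0$ with the following property. Let $\Theta$ be the set of real vectors supported on $G$, with sum zero and $\|\theta\|_\infty\le r$. For $\theta\in\Theta$ and $z\in\mathbb R$ there are pmfs $A_j^\theta(z)$ on $\mathcal X_j$ such that:
\begin{enumerate}
\item[(a)] they are even, $2\pi$-periodic and smooth in $z$, and they and all their $z$-derivatives are continuous in $(\theta,z)$;
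\item[(b)] they are supported on vertices of $G$, and $A_1^\theta(z)\times A_2^\theta(z')$ is supported on $G$ when $|z-z'|\le\delta$;
\item[(c)] for $z$ uniform on $[0,2\pi]$, $\|\E[A_1^\theta(z)\times A_2^\theta(z)]-p-\theta\|_\infty\le r/2$;
\item[(d)] for such $z$, the law of $(A_1^\theta(z),A_2^\theta(z))$ is within total variation $\epsilon$ of the law of $(p_{X_1|U}(\cdot|U),p_{X_2|U}(\cdot|U))$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gauss}]
If $H(K_1)<\sigma$, then $H(S)<I(X;Y|U)$, and Lemma~\ref{lem:block} applies with $\Omega=U^n$. So assume $H(K_1)\ge\sigma$. By merging outputs, assume that the output pmf of $p$ is positive.

Choose $d_0\in(0,1)$ with $d_0\log(ek/d_0)\le\sigma/4$. Comparing an integer-valued variable $\zeta$ with an independent copy shows that
\begin{equation}\label{eq:var}
\Var\zeta\ge\tfrac12\big(1-\max_z\Pr(\zeta=z)\big).
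\end{equation}
With Fano's inequality, this gives $\Var K_1\ge d_0/2$. Apply Lemma~\ref{lem:path} with $\epsilon\log|\mathcal Y|\le\sigma/4$. We shall choose a large $\lambda$ and then a small $\xi_0$, both independent of the source.

\emph{The sketch:} For independent standard Gaussians $g_1,\dots,g_n$, put
\[
t_j(k^n)=n^{-1/2}\sum_ig_i(k_i-\E K_j),\qquad p_j(\cdot|t_j)=A_j^\theta(\lambda t_j).
\]
Here $\Pi_Q$ is a centred Gaussian law whose covariance is linear in $Q$. For $Q\in\mathcal C$, this is the covariance of $(K_1,K_2,K_1',K_2')$. So we have a sketch. Put $B=K_2-K_1$ and $B'=K_2'-K_1'$. Then $\Var(T_2-T_1)=\Var B\le k^2\xi$.

\emph{The input pmf:} Let $p^\theta$ be the resulting law of $X$. As $\lambda\to\infty$, the law of $\lambda T_1$ modulo $2\pi$ tends to the uniform law in total variation. The convergence is uniform over the sources considered, because $\Var T_1\ge d_0/2$. For fixed $\lambda$, the difference $\lambda(T_2-T_1)$ tends to zero in probability as $\xi\to0$.

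By Lemma~\ref{lem:path}, we can therefore ensure two properties for all $\theta\in\Theta$. First, $I(X_j;Y|X_\jb,T)$ and $I(X;Y|T)$ are within $\sigma/2$ of the right sides of \eqref{eq:g1} and \eqref{eq:g2}. Second,
\[
\|p^\theta(\cdot|G)-p-\theta\|_\infty\le r.
\]
The continuous map $\theta\mapsto p+\theta-p^\theta(\cdot|G)$ thus sends $\Theta$ into itself. By Brouwer's theorem it has a fixed point. We use this $\theta$, for which $p^\theta(\cdot|G)=p$.

If $G$ is rectangular, (b) gives $p^\theta(G)=1$, so $p^\theta=p$ exactly. In general, (b) gives
\[
p^\theta(G^c)\le\Pr(\lambda|T_2-T_1|>\delta)\le2\exp\Big(-\frac{\delta^2}{2\lambda^2k^2\xi}\Big).
\]
Mutual information is H\"older continuous in the input pmf. Hence $I_{p^\theta}(X;Y)\ge I_p(X;Y)-e^{-c/\xi}$ for some $c>0$ and all small $\xi$. We may also assume that $q$ is at least half the output pmf of $p$.

\emph{The penalty:} By (a), there is a Fourier expansion
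\[
\Gamma(y|t)=\sum_{\nu\in\mathbb Z^2}c_\nu(y)\,e^{\mathrm i\lambda(\nu_1t_1+\nu_2(t_2-t_1))},\qquad c_\nu=c_{-\nu}\in\mathbb R.
\]
With $|\nu|=|\nu_1|+|\nu_2|$, the sum $\sum_\nu|c_\nu(y)||\nu|^2$ is bounded independently of $\theta$ and $\lambda$.

Fix $Q\in\mathcal C$. For each $\nu,\nu'$ put
\[
\zeta=\nu_1K_1+\nu_2B,\qquad\zeta'=\nu_1'K_1'+\nu_2'B',\qquad R=\Cov_Q(\zeta,\zeta').
\]
Under the product coupling, $T$ and $T'$ are independent and $F_Q=1$. Evaluate the Gaussian characteristic functions, subtract the expansion for that coupling, and pair $\nu'$ with $-\nu'$. This gives
\begin{equation}\label{eq:cosh}
F_Q-1=\sum_y\frac1{q(y)}\sum_{\nu,\nu'}c_\nu(y)c_{\nu'}(y)\,e^{-\lambda^2(\Var\zeta+\Var\zeta')/2}\big(\cosh(\lambda^2R)-1\big).
\end{equation}
Since $\cosh x-1\le x^2e^{|x|}$, the product of the last two factors is at most
\begin{equation}\label{eq:term}
\lambda^4R^2\exp\Big(-\frac{\lambda^2}2\min_\pm\Var_Q(\zeta\pm\zeta')\Big).
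\end{equation}

We have $R=\sum(Q-P\times P)\zeta\zeta'$ and $\sum(\sqrt Q-\sqrt{P\times P})^2\le I_Q(S;S')$. By Cauchy--Schwarz,
\begin{equation}\label{eq:hell}
R^2\le2\big(\E_Q(\zeta\zeta')^2+\E_{P\times P}(\zeta\zeta')^2\big)I_Q(S;S')\le4k^4|\nu|^2|\nu'|^2I_Q(S;S').
\end{equation}
If $\nu_1=0$, then $\zeta$ vanishes outside an event of probability $\xi$. The last bound then gains a factor $\xi$.

Now suppose $\nu_1\ne0$ and $d(Q)\ge d_0$. On the event $B=B'=0$, the equation $\zeta\pm\zeta'=z$ determines $K_1$ from $K_1'$. So this equation holds with probability at most $1-d_0+2\xi$. For $\xi\le d_0/4$, \eqref{eq:var} gives $\Var_Q(\zeta\pm\zeta')\ge d_0/4$.

Combining these two cases in \eqref{eq:cosh}--\eqref{eq:hell}, we obtain, whenever $d(Q)\ge d_0$,
\[
F_Q-1\le c_1\lambda^4\big(\xi+e^{-\lambda^2d_0/8}\big)I_Q(S;S').
\]
The constant $c_1$ depends on neither $\lambda$ nor the source. Take $\lambda$ large and then $\xi_0$ small, so that the coefficient is at most one. Then $\psi(Q)\le0$.

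If $d(Q)<d_0$, then $Z_Q\le1$ and \eqref{eq:d} give $\psi(Q)\le I(T;Y)-H(K_1)+\sigma/4$. Thus \eqref{eq:goal} holds with $\sigma'=\sigma/4$ and $\eta=0$. Finally, \eqref{eq:g1}--\eqref{eq:g3} imply \eqref{eq:reduced}.
\end{IEEEproof}

\subsection{Arbitrary supports: Sparse sketches}

\begin{thm}\label{thm:sparse}
Fix a MAC, $k$ and $a\in(0,1/2]$. There is $c>0$ with the following property. Suppose the pmf of $K_1$ and the output pmf of a test channel are both at least $a$ entrywise. Let $0<\sigma\le1/2$ and $\Lambda=c\,\xi\log(1/\sigma)$. The source is transmissible if
\begin{align*}
H(S_j|S_\jb)+\Lambda&<I(X_j;Y|X_\jb,U),\quad j\in[2],\\
H(S|K_1)+\sigma+\Lambda&<I(X;Y|U),\\
H(S)+\Lambda&<I(X;Y).
\end{align*}
\end{thm}

\begin{remark}\label{rem:contain}
Under the same lower bounds $a$, the conditions \eqref{eq:pad} imply those of Theorem~\ref{thm:sparse} for all small $\xi>0$. Indeed, the third line of \eqref{eq:pad} bounds $\delta$. So $\phi\ge\max\{l\xi/2,e^{-O(l)}\}=\Omega(\xi\log(1/\xi))$, and $h_b(\phi)=\Omega(\xi\log^2(1/\xi))$. For $\sigma=\xi$, this exceeds $\sigma+\Lambda+H(K_1|S_2)=O(\xi\log(1/\xi))$.
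\end{remark}

\begin{IEEEproof}
Implicit constants depend only on the MAC, $k$ and $a$. By Carath\'eodory's theorem we may bound $|\mathcal U|$ while preserving the input pmf and the three conditional informations. The hypotheses force $\Lambda<\log|\mathcal Y|$. By enlarging $c$, we may therefore assume that $\xi\log(1/\sigma)$ is as small as needed. In particular, the pmf of $K_2$ is at least $a/2$.

\emph{The sketch:} To produce a \emph{raw sign} from $k^n$, draw pairs $(i,i')$ of independent uniform indices until $k_i\ne k_{i'}$, and output $\sgn(k_i-k_{i'})$. This is von Neumann's device \cite{vN}, and the sign is unbiased for every nonconstant $k^n$. Each raw sign has its own independent stream of indices. A \emph{mixed sign} is the product of $l$ fresh raw signs.

Feed a sequence of mixed signs to the Knuth--Yao generator for $p_U$. This generator has output law exactly $p_U$ and reads at most $\log_2|\mathcal U|+2$ unbiased signs on average \cite{KY}. Its output is $t_1(k^n)=t_2(k^n)$. Define the output arbitrarily on constant sequences. The kernels are $p_{X_j|U}(\cdot|t_j)$.

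For blocks of joint type $Q$, the sampled letters are independent with law $Q$. This description defines $\Pi_Q$ near $\mathcal C$. It is continuous in $Q$, because the expected number of samples is bounded there. So we have a sketch.

Encoder 1 reads $O(l)$ letters on average. Each is a disagreement with probability $\xi$, given the earlier ones. If none is, the two encoders produce the same output. Hence $\Pr(T_1\ne T_2)=O(l\xi)$.

Replace $T_2$ by $U=T_1$, and $T_2'$ by $U'=T_1'$. This recovers the test channel, and we denote the resulting quantities by $\Gamma^\circ,F^\circ_Q,Z^\circ_Q$. The output pmfs are bounded below. So the replacement changes $F_Q$, $Z_Q$ and each information in \eqref{eq:goal}--\eqref{eq:reduced} by $O(l\xi)$. With $J=I_Q(K_1;K_1')$, the inequality $\log x\le x-1$ gives
\begin{equation}\label{eq:ideal}
\psi(Q)\le\min\{F_Q^\circ-1,\ I(U;Y)+Z_Q^\circ-1\}-J+O(l\xi).
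\end{equation}

\emph{Correlation of the signs:} Let $(L,L')$ be an independent copy of $(K_1,K_1')$. Consider the raw signs made from one index stream for the two blocks. If one procedure stops first, the other later produces an independent unbiased sign. Their correlation is therefore
\[
\rho=\frac{\E[\sgn(K_1-L)\sgn(K_1'-L')]}{\Pr(K_1\ne L\text{ or }K_1'\ne L')}.
\]
The denominator is at least $a$. The numerator vanishes when $K_1$ and $K_1'$ are independent, so by Pinsker's inequality its modulus is at most $2\sqrt{2J}$. Moreover,
\[
1-|\rho|\ge\Pr(K_1\ne L,\ K_1'=L')=\sum_b\Pr(K_1'=b)^2\Big(1-\sum_{b_1}\Pr(K_1=b_1|K_1'=b)^2\Big)\ge ad.
\]
Thus $\rho^2\le8J/a^2$ and $|\rho|\le1-ad$.

The mixed signs form independent unbiased pairs with correlation $\rho^l$. Expanding in products of signs gives $\Cov(f(U),f(U'))\le|\rho|^l\Var f(U)$ for every $f$. With $\beta=\sum_y\Var\sqrt{\Gamma^\circ(y|U)}$, it follows that
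\[
F_Q^\circ-1\le|\mathcal Y||\rho|^l,\qquad Z_Q^\circ-1\le-\beta(1-|\rho|^l).
\]
Bounding divergence by $\chi^2$-divergence also gives $I(U;Y)\le a^{-1}\sum_y\Var\Gamma^\circ(y|U)\le4\beta/a$.

\emph{The penalty:} Put $H=H(K_1)\ge h_b(a)$ and $\beta_0=ah_b(a)/8$. Choose $d_0\in(0,1)$ with $d_0\log(ek/d_0)\le\beta_0/2$. There are three cases.

If $d\ge d_0$, then $F_Q^\circ-1\le8|\mathcal Y|a^{-2}(1-ad_0)^{l-2}J\le J$, once $l$ exceeds a constant.

If $d<d_0$ and $I(U;Y)\le H/2$, then \eqref{eq:d} gives $J\ge H/2\ge I(U;Y)+Z_Q^\circ-1$.

If $d<d_0$ and $I(U;Y)>H/2$, then $\beta\ge\beta_0$. Since $1-|\rho|^l\ge\frac12\min\{1,ald\}$, we get
\[
Z_Q^\circ-1+H-J\le d\log\frac{ek}d-\frac{\beta_0}2\min\{1,ald\}\le ke^{-\beta_0al/2}.
\]
The last step uses the choice of $d_0$ when $ald\ge1$, and maximization over $d$ otherwise.

Choose $l=O(\log(1/\sigma))$ so that the last bound is at most $\sigma$ and the first case applies. By \eqref{eq:ideal}, \eqref{eq:goal} holds with $\sigma'=\sigma$ and $\eta=O(l\xi)$. For large $c$, the hypotheses imply \eqref{eq:reduced}.
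\end{IEEEproof}

\section{Optimality for nearly identical sources}\label{sec:opt}

In this section $S_1,S_2\in[k]$ and $K_j=S_j$. The entropies $H(S_j|S_\jb)$ and $H(S|K_1)$ are then at most $h_b(\xi)+\xi\log k$.

Every input pmf $p$ has a test channel that we call \emph{canonical}. Take $U=(\iota,X_\iota)$, with $\iota$ uniform on $[2]$ and independent of $X\sim p$. Given $U$, one input is constant, and
\begin{equation}\label{eq:canon}
I(X;Y|U)\ge I(X_j;Y|X_\jb,U)=\tfrac12I_p(X_j;Y|X_\jb).
\end{equation}

\subsection{MAC Problem: The channels with no loss}

Say that a MAC has \emph{property} (R) if, for each $j\in[2]$, some optimal pmf has rectangular support and satisfies $I_p(X_j;Y|X_\jb)>0$.

\begin{thm}\label{thm:exact}
Consider any MAC.
\begin{enumerate}
\item[(i)] Suppose (R) holds. For every $k$ there is $\xi_0>0$ such that a source with $\xi\le\xi_0$ is transmissible if $H(S)<C$, and is not transmissible if $H(S)>C$.
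\item[(ii)] Suppose (R) fails. For every source pmf of full support, there are a neighbourhood of it and $\Delta>0$ such that all transmissible sources in the neighbourhood have $H(S)\le C-\Delta$.
\end{enumerate}
\end{thm}

\begin{remark}
A deterministic MAC whose output depends on both inputs has property (R). To see this, give all attainable outputs equal mass and spread each mass over the whole preimage. The same input works if the output is erased with a probability less than one, as in Example~\ref{ex:dueck}. Property (R) is also preserved by attaching a point-to-point channel to each user, as in \cite[Example~1]{Pad1}.
\end{remark}

\begin{IEEEproof}
(i) The converse is in Lemma~\ref{lem:fano}. Let $p$ be the product of the two pmfs in (R), viewed as an input to $W^2$. Its support is rectangular, its mutual information is $2C$, and both conditional informations are positive. Apply Theorem~\ref{thm:gauss} to $S^2$, $W^2$ and the canonical test channel of $p$. By \eqref{eq:canon}, conditions \eqref{eq:g1}--\eqref{eq:g2} hold with a fixed $\sigma$ for all small $\xi$. Condition \eqref{eq:g3} reads $H(S)<C$. This verifies the hypothesis of Lemma~\ref{lem:block} for $S$ and $W$ along even $n$.

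(ii) Near a source of full support, $P\ge\alpha P_1\times P_2$ and $H(S_j|S_\jb)\ge h$ for fixed $\alpha,h>0$. By \eqref{eq:rev}, $\mathcal N$ lies in the compact set of pmfs satisfying
\[
p(x_1,x_2)\ge\big(p(x_1)p(x_2)\big)^{2/\alpha}\quad\text{for all }x_1,x_2.
\]
All these pmfs have rectangular support. If no $\Delta$ exists, take transmissible sources with $H(S)\to C$, and a weak limit point $\mu$ of their measures in Lemma~\ref{lem:fano}. Then $\mu$ is concentrated on optimal pmfs with rectangular support. It also satisfies $\int I_p(X_j;Y|X_\jb)\,d\mu\ge h$ for both $j$. This implies (R), a contradiction.
\end{IEEEproof}

\subsection{MAC Problem: The order of the loss}

Assume that all channel alphabets have at least two letters. Let $q^*$ be the optimal output pmf and put $\kappa(x)=C-D(W_x\|q^*)$. The Kuhn--Tucker conditions say that $\kappa\ge0$, with equality on the support of every optimal pmf. Call the MAC \emph{regular} if all its transition probabilities are positive, it has a unique optimal pmf $p^*$, and $\kappa>0$ outside the support $G$ of $p^*$.

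\begin{lemma}
Lebesgue-almost every MAC on given alphabets is regular.
\end{lemma}
\begin{IEEEproof}
Fix $x$, and fix positive rows $W_{x'}$ for $x'\ne x$. Let $C',q'$ be the capacity and optimal output with the row $x$ deleted. If an optimal pmf vanishes at $x$, then $(C,q^*)=(C',q')$. The rows $W_x$ with $D(W_x\|q')=C'$ form a null set, by strict convexity. By Fubini's theorem, for almost every MAC, every optimal pmf has support exactly $\{\kappa=0\}$. If there were two optimal pmfs, the line through them would contain an optimal pmf of smaller support.
\end{IEEEproof}

\begin{thm}\label{thm:class}
Fix a regular MAC, $k\ge2$ and $a>0$. Consider sources with $P_1\ge a$ and $P\ge a\xi$ entrywise. There are functions $\Delta_+,\Delta_-$ such that, for all small $\xi>0$, such a source is transmissible if $H(S)<C-\Delta_+(\xi)$ and is not transmissible if $H(S)>C-\Delta_-(\xi)$. Both functions have the order given by the first applicable case:
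\begin{enumerate}
\item $\Theta(\xi\log(1/\xi))$, if on $G$ one input is a function of the other;
\item $\Theta(\xi)$, if $G$ is disconnected;
\item $e^{-\Theta(1/\xi)}$, if $G$ is connected but not rectangular;
\item $0$, if $G$ is rectangular.
\end{enumerate}
\end{thm}

\begin{remark}
Every $G$ with at least two edges occurs. Take $\mathcal Y=G$. Let $W_x$ be an equal mixture of the point mass at $x$ and the uniform pmf for $x\in G$, and let it be uniform otherwise. The hypothesis $P\ge a\xi$ is used only for $\Delta_-$.
\end{remark}

\begin{IEEEproof}
\emph{Achievability:} By uniqueness of $p^*$, a row $W_x$ with $x\in G$ differs from every other row. So in cases 2--4 both informations $I_{p^*}(X_j;Y|X_\jb)$ are positive. Use the canonical test channel of $p^*$ and a small fixed $\sigma$. Theorem~\ref{thm:gauss} gives cases 3 and 4. Theorem~\ref{thm:sparse} gives case 2, since all output pmfs are at least $\min W>0$.

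In case 1, with probability $1-w$ let $U=X\sim p^*$. With probability $w$ let $U$ take a new value, under which the inputs are independent and uniform. Changing either coordinate of $x\in G$ changes the row. Hence all three conditional informations are $\Omega(w)$. By concavity, $I(X;Y)\ge(1-w)C$. Apply Theorem~\ref{thm:sparse} with $\sigma=\xi$ and with $w$ a large multiple of $\xi\log(1/\xi)$.

\emph{Converse:} Case 4 is in Lemma~\ref{lem:fano}. For the other cases, let $pW$ denote the output pmf of $p$. Regularity gives $\kappa_0>0$ with
\begin{equation}\label{eq:cost}
C-I_p(X;Y)=\sum_xp(x)\kappa(x)+D(pW\|q^*)\ge\kappa_0\,p(G^c).
\end{equation}
By uniqueness and compactness, $C-I_p(X;Y)$ exceeds a positive constant unless $p\ge p^*/2$ entrywise. In cases 2 and 3, Lemma~\ref{lem:fano} therefore reduces the claim to a lower bound on $p(G^c)$ for $p\in\mathcal N$ with $p\ge p^*/2$. Lemma~\ref{lem:corr} applies with $\alpha=a\xi$.

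In case 3, some two vertices $x_1,x_2$ of $G$ are not adjacent. By \eqref{eq:rev},
\[
p(G^c)\ge\big(p^*(x_1)p^*(x_2)/4\big)^{2/(a\xi)}=e^{-O(1/\xi)}.
\]

In case 2, let $A$ and $B$ be the two vertex classes of one component of $G$. Their probabilities are bounded away from $0$ and $1$, and $1_A(x_1)=1_B(x_2)$ on $G$. So \eqref{eq:wit} gives $p(G^c)=\Omega(\xi)$.

In case 1, suppose $x_2=g(x_1)$ on $G$, and extend $g$ arbitrarily. Since $W$ is positive,
\[
I_p(X_2;Y|X_1)\le\sum_xp(x)D\big(W_x\|W_{(x_1,g(x_1))}\big)=O(p(G^c)).
\]
Lemma~\ref{lem:fano} and \eqref{eq:cost} give $C-H(S)=\Omega(H(S_2|S_1))$ for every transmissible source. Keeping only the off-diagonal terms gives $H(S_2|S_1)\ge\xi\log(a/\xi)$. The case with the users exchanged is the same, because $P_2\ge a-\xi$.
\end{IEEEproof}

\subsection{IC Problem}

Theorems~\ref{thm:general}--\ref{thm:sparse} hold for the IC if their conditions are imposed for both $Y=Y_1$ and $Y=Y_2$. Indeed, the parameters $\epsilon,\lambda,l,\xi_0$ can be chosen to serve both outputs, and Lemma~\ref{lem:block} applies.

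An IC has \emph{strong interference} if $I(X_j;Y_j|X_\jb)\le I(X_j;Y_\jb|X_\jb)$ for both $j$ and all independent inputs. Put $C_{\mathrm I}=\max_p\min_jI_p(X;Y_j)$.

\begin{thm}
Consider an IC with strong interference. Suppose $C_{\mathrm I}$ is attained by a pmf $p$ with rectangular support and $I_p(X_j;Y_j|X_\jb)>0$ for both $j$. For every $k$ there is $\xi_0>0$ such that a source with $\xi\le\xi_0$ is transmissible if $H(S)<C_{\mathrm I}$, and is not transmissible if $H(S)>C_{\mathrm I}$.
\end{thm}
\begin{IEEEproof}
Applying strong interference for each value of $X_\jb$ gives $I_p(X_j;Y_\jb|X_\jb)>0$. Achievability follows from Theorem~\ref{thm:gauss} for both outputs, with the canonical test channel of $p$.

Costa and El Gamal \cite{CE} showed that the strong interference inequalities extend to independent input blocks of any length. Given $S_2^n$, the block $X_2^n$ is constant, so their result applies. With Fano's inequality it gives
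\[
nH(S_1|S_2)-o(n)\le I(S_1^n;Y_1^n|S_2^n)\le I(S_1^n;Y_2^n|S_2^n).
\]
Adding $nH(S_2)-o(n)\le I(S_2^n;Y_2^n)$ yields $nH(S)-o(n)\le\sum_iI(X_i;Y_{2i})$. The same bound holds for $Y_1$. By concavity, the time average of the input pmfs satisfies both bounds. Hence $H(S)\le C_{\mathrm I}$.
\end{IEEEproof}

\section{Concluding Remarks}

For nearly identical sources, property (R) decides whether a MAC supports full cooperation without a common part. For almost every MAC, the support of the optimal input determines the order of the loss.

We have not determined the constants in Theorem~\ref{thm:class}, the best threshold $\xi_0$, or the order of the loss for irregular MACs that lack (R). For the IC we treated only schemes in which both receivers decode both sources. Theorem~\ref{thm:general} applies to arbitrary sources, but away from near common parts we claim neither that it is tight nor that it contains the regions of \cite{Pad1,Pad2}.

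\appendix[Proof of Lemma~\ref{lem:path}]

Call a pair of pmfs $(\mu_1,\mu_2)$ admissible if $\mu_1\times\mu_2$ is supported on $G$. Each pair $(p_{X_1|u},p_{X_2|u})$ with $p_U(u)>0$ is admissible. So is the pair of point masses at any $x\in G$.

There is a finite list of admissible pairs that contains all of these as separate entries, and in which consecutive entries share a component. Indeed, we can pass from any admissible pair to an edge of $G$ by replacing its components in turn with point masses from their supports. We can pass between edges because $G$ is connected. Designate one entry for each $u$ and one for each $x\in G$.

Put $r=\frac\epsilon2\min_{x\in G}p(x)$. Divide $[0,\pi]$ into intervals that alternate between plateaus and ramps, with one plateau for each entry. Share a fraction $r/2$ of the total length equally among all the intervals. Of the remaining length, add the fraction $(1-\frac\epsilon2)p_U(u)$ to the plateau of $u$. Add the fraction $\frac\epsilon2p(x)+\theta(x)$ to the plateau of $x$. These fractions are nonnegative and sum to one.

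On a plateau, let $(A_1^\theta,A_2^\theta)$ equal its entry. On a ramp, keep the shared component fixed. Move the other by convex interpolation, using a fixed smooth profile that is constant near both ends. Every pair so obtained is admissible. Extend evenly and $2\pi$-periodically.

The ramps have fixed lengths, and their positions are affine in $\theta$. This proves (a).

Let $\delta$ be less than the equal share of length given to each interval. An interval of length $\delta$ meets at most one ramp, so one component is constant on it. Thus, for $|z-z'|\le\delta$, the pair $(A_1^\theta(z),A_2^\theta(z'))$ equals the admissible pair at $z$ or at $z'$. This proves (b).

The mean in (c) equals $(1-r/2)(p+\theta)+(r/2)\tilde p$ for some pmf $\tilde p$, and $p+\theta$ is a pmf. This proves (c). Finally, a fraction $(1-r/2)(1-\epsilon/2)\ge1-\epsilon$ of the length is allotted exactly according to $p_U$. This proves (d).

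\end{document}
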